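# A computer-free proof of the stable connection between the boundary cycles of two competing predators

Claude

*Autonomous unpublished manuscript*

## 1. Result and background

We study the Hsu–Hubbell–Waltman system [4] with $a_1=10$, $a_2=41$, $d_1=0.8$, $d_2=0.5$, carrying capacity $\kappa$, and all other parameters equal to $1$:

$$\frac{dX_j}{dt}=g_j(S)X_j,\qquad \frac{dS}{dt}=S\Big(1-\frac S\kappa-\frac{X_1}{S+10}-\frac{X_2}{S+41}\Big),$$

$$g_1=\frac{S-40}{5(S+10)},\qquad g_2=\frac{S-41}{2(S+41)}.$$

Let $Q_j$ be the quadrant in which only predator $j$ and the prey are present. We use one classical planar fact [2, 4, 9]. The quadrant $Q_1$ contains a periodic orbit exactly when $\kappa>90$, and $Q_2$ exactly when $\kappa>123$. This orbit $\mathcal C_j(\kappa)$ is unique, attracts all non-equilibrium orbits in $Q_j$, and is born in a Hopf bifurcation. In particular, it depends continuously on $\kappa$.

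**Theorem.** There are $\hat\kappa_1\in(92,94.3)$, $\hat\kappa_2\in(124.9,127.4)$ and a continuous family of periodic orbits $\mathcal P(\kappa)$, $\hat\kappa_1\le\kappa\le\hat\kappa_2$, such that:

1. For $\hat\kappa_1<\kappa<\hat\kappa_2$, the orbit is positive, depends analytically on $\kappa$, and has two nontrivial Floquet exponents with negative real part.
2. $\mathcal P(\hat\kappa_1)=\mathcal C_1(\hat\kappa_1)$.
3. $\mathcal P(\hat\kappa_2)=\mathcal C_2(\hat\kappa_2)$.

**Previous results.** Butler and Waltman [1] posed the connection problem. They and Smith [9] obtained local branches near the boundary. Keener [5] obtained a connection under two smallness assumptions, and López-Nieto et al. [7] found stable interior orbits under one. Liu, Xiao and Yi [6] treated a singular limit. The theorem, with $\hat\kappa_j\in[92,129]$, is due to Church, Dai, Hénot, Lappicy and Vassena [3]. Their proof, the only one I know, validates Fourier–Chebyshev expansions of the branch and its Floquet normal form by interval arithmetic.

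**What is new.** The proof below uses no computer, approximate orbit or function space. It rests on three observations.

- The identities $\oint g_1\,dt=\oint g_2\,dt=0$ nearly determine the variance of $S$. Comparing the rising and falling arcs turns this into an amplitude bound.
- The divergence has weighted area mean nearly zero, and is concave in a suitable variable. Its time mean is therefore negative.
- Modulo the flow direction, the variational equation is a scalar Riccati equation with an explicit subsolution.

The price is some hand arithmetic. All decimal bounds concern explicit elementary expressions, including a few one-variable maxima and integrals. The paper [3] also certifies that its plotted approximation is accurate to $10^{-10}$. That statement concerns its numerical data and is not reproved here.

Comparison of arcs is classical for Liénard equations. The weight $Y^c$ below is modelled on the Dulac function of [4], and $w$ on Wilken's Lyapunov function (see [7]). Section 5 uses second compound coordinates, as in [8].

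## 2. Coordinates

A *cycle* is a periodic orbit on which $dS/dt$ has exactly two zeros per period. It is *balanced* if $\oint g_1\,dt=\oint g_2\,dt=0$. Positive cycles are balanced.

For $\lambda\in[40,41]$, choose weights $\vartheta_1+\vartheta_2=1$ so that $g=\vartheta_1g_1+\vartheta_2g_2$ vanishes at $\lambda$. Put

$$\phi_j=\frac{\lambda}{\lambda+a_j},\quad \gamma_j=\phi_j(1-\phi_j),\quad m=\phi_1-\phi_2,\quad \gamma=\vartheta_1\gamma_1+\vartheta_2\gamma_2,$$

$$p=\vartheta_1\gamma_1/\gamma,\quad \bar p=1-p,\quad \varepsilon=p\bar p,\quad d=p\phi_1+\bar p\phi_2,\quad \beta=\bar p\phi_1+p\phi_2,$$

$$e=\frac\lambda{\kappa-\lambda},\qquad \omega^2=\frac1{\gamma(1+e)}.$$

Then $\lambda-40\le\bar p$, $\vartheta_1\vartheta_2=\varepsilon\gamma^2/(\gamma_1\gamma_2)$, and

$$0.3039\le m\le0.3062,\quad 0.1576\le\gamma_1\le0.16\le\gamma\le0.25,\quad 1.562\le k_0:=\gamma_2/\gamma_1\le1.587,$$

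$$0\le0.5+0.3p-d\le0.001,\quad 0.4938+0.303\bar p\le\beta\le0.494+0.313\bar p,\quad 0\le\gamma^{-1}-4-2.25p\le0.03.$$

The prey variables are

$$x=S/\lambda-1,\quad s=1+x,\quad \hat x=\frac{x}{1+\beta x},\quad \eta=\frac xs,\quad q=x\eta,\quad \tfrac12\xi^2=x-\ln s,$$

where $\xi$ has the sign of $x$. A prime means $d/d\xi$, so $x'=\xi/\eta$. The predator variables are

$$\pi_j=\frac{(1+e)X_j}{\lambda+a_j}=\vartheta_j\exp y_j,\quad y=\vartheta_1y_1+\vartheta_2y_2,\quad Y=\exp y,\quad \delta=y_2-y_1,$$

$$Z=\pi_1+\pi_2,\qquad L=m(\bar p\pi_1-p\pi_2).$$

For a positive cycle, fix the unique $\lambda$ for which the range of $\delta$ is a symmetric interval $[-\delta_0,\delta_0]$. On $Q_1$ take $\lambda=40$, and on $Q_2$ take $\lambda=41$. In these two cases $\varepsilon=L=0$ and $Y=Z$. The number $\lambda$ depends continuously on the cycle.

A dot will denote the derivative in the time $d\tau=\omega g\,dt/\xi$, and $T$ the period in this time. Substitution gives

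$$\dot\xi=v:=\omega V,\qquad \dot y=\xi/\omega,\qquad V=F(x,0)-r_1\pi_1-r_2\pi_2=F(x,L)-Z,\tag{1}$$

where $r_1=1-\bar pm\hat x$, $r_2=1+pm\hat x$, and

$$F(x,L)=(1-ex)(1+d\,x-m^2\varepsilon x\hat x)+L\hat x.$$

The divergence in the coordinates $(\xi,y_1,y_2)$ is $D=\omega x'\Phi$, where

$$\Phi=F_x=\alpha-C\eta-Bq,\qquad \alpha=d-e+L,\qquad C=2(de+m^2\varepsilon+\beta L),\tag{2}$$

$$B=C-J\big(\beta^2L+m^2\varepsilon(\beta+e)\big),\qquad J=\frac{s(3+2\beta x)}{(1+\beta x)^2}.$$

Subscripts $\pm$ on $L,\alpha,C$ denote their extreme values on the cycle.

Write $\dot y_j=\eta_jx'/\omega$. The zeros of $g_2-g_1$ are $S_0=42.740\ldots$ and $S_1=9.592\ldots$. With $x_0=S_0/\lambda-1$,

$$n:=\eta_2-\eta_1=\frac{0.3\phi_1\phi_2}{\gamma}\,\frac{(x-x_0)(1-S_1/S)}{1+\beta x}.\tag{3}$$

The slow variable $w=y-\gamma\delta/(\gamma_2-\gamma_1)$ satisfies

$$\dot w=\frac{c_0}{\gamma\omega}N,\qquad N=q_0(\xi/x+d\,\xi)-\xi\hat x.\tag{4}$$

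To specify the constants, put $h_0=g_1(\lambda)/\gamma_1-g_2(\lambda)/\gamma_2<0.025$ and $\tilde m=m+h_0m^2\varepsilon$. Then $c_0=\tilde m\gamma_1\gamma_2/(\gamma_2-\gamma_1)\le0.1364$ and $q_0=h_0/\tilde m\in[0.0805,0.0819]$. For $p\ge0.6$ we have $q_0\le0.081$.

### The two arcs

At a given level $\xi$, let $V=b>0$ on the rising arc and $V=-a<0$ on the falling arc. Let $\Delta$ denote the falling value minus the rising value. Define

$$\sigma=\frac{b-a}{a+b},\quad u=\tfrac12\Delta y,\quad \bar Y=\frac{bY_\downarrow+aY_\uparrow}{a+b},\quad \nu=\frac{\bar Y\Delta y}{\Delta Y}=u(\coth u+\sigma),$$

$$\psi=\frac{a+b}{\Delta Y},\quad \psi_+=1+0.053\varepsilon,\quad \psi_-=1-0.072\varepsilon,$$

$$\mathcal D^2=\tfrac14\psi_+\omega^2\Delta y\,\Delta Y,\qquad R=\mathcal D(0),\qquad \mu=\frac{\psi_+}{\psi(1-\sigma^2)}.$$

Thus $\bar Y$ is the time mean of $Y$ at that level, and $\sigma$ measures the asymmetry of the arcs. For a harmonic oscillator, $\mathcal D^2$ would be $R^2-\xi^2$. From (1),

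$$(\ln\Delta y)'=-\mu\xi/\mathcal D^2,\qquad (\Delta Y)'=\bar Y(\Delta y)',\qquad (\mathcal D^2)'=-\mu(1+\nu)\xi.\tag{5}$$

The falling and rising speeds, and the total time spent per unit of $\xi$, are

$$|v|=(1\mp\sigma)\psi\mathcal D\sqrt{\frac{\bar Y}{\nu\psi_+}},\qquad \mathcal T=\frac{2\mu}{\mathcal D}\sqrt{\frac{\nu}{\psi_+\bar Y}}.\tag{6}$$

Put $\alpha_*=0.01-0.043p+0.06p^2$. We work with cycles satisfying

$$\begin{gathered}\kappa\ge92,\quad |\xi|\le0.46,\quad R\le0.46,\quad \omega\Delta y\le1,\quad -0.15\le\sigma\le0.4,\\ \alpha_*\le\alpha\le0.07,\qquad \alpha_+-\alpha_-\le0.008.\end{gathered}\tag{H}$$

**Proposition.** If a balanced cycle satisfies (H), then all inequalities in (H), except possibly the first, are strict. Moreover $\oint D\,d\tau<-0.003\,\omega T$.

Sections 3 and 4 prove this. We use the following elementary bounds, valid for $|\xi|\le0.46$:

$$-0.393\le x\le0.534,\quad 0.075\xi^2\le\frac\xi x-1+\frac\xi3\le0.091\xi^2,\quad 1\le\frac{x}{\xi+\xi^2/3}\le1.0075.\tag{7}$$

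Also $2.44\le J\le3.39$ and $-0.162\le\zeta:=\ln(r_2/r_1)\le0.122$. For $x\le x_0$ we have $|n|\le0.67(0.069-x)$.

## 3. The size and shape of a cycle

**Lemma 1.** We have $\psi_-\le\psi\le\psi_+$, $0\le L_-\le0.725\gamma\varepsilon$, $e\le0.78$, and

$$2.66\le\omega^2\le\frac{4.03+2.25p}{1.429+0.3p},\qquad B\ge B_*:=0.428+0.316p+0.42p^2,\qquad 0\le C-B\le0.18.$$

*Proof.* For a constant $k<5/2$, the function $g_2-kg_1$ has the sign of a convex quadratic. On $24.28\le S\le62.9$ it changes sign once, upwards for $k=1.39$ and downwards for $k=1.68$. Its integral over the cycle is zero. Integrating over the part above a given level yields

$$1.39\le\Delta y_2/\Delta y_1\le1.68,\qquad 0\le\Delta\delta\le0.68\gamma_1\Delta y/\gamma.\tag{8}$$

The extremes of $\delta$ occur at $x_0$, and $e\le41/51$. Hence

$$\delta_0\le0.0544/(\gamma\omega),\qquad \delta_0^2\le0.00534/\gamma,\qquad\delta_0\le0.183.$$

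The ratio $Z/Y$ is a function of $\delta$ whose derivative has modulus at most $1.1\vartheta_1\vartheta_2|\delta|$. So $1\le Z/Y\le1+0.019\varepsilon$. At each level $V$ has time mean zero. The time mean $\bar F$ of $F$ therefore satisfies

$$\bar Y\le\bar F\le(1+0.019\varepsilon)\bar Y.\tag{9}$$

Next,

$$L=L_0\Upsilon(\delta)\exp w,\qquad \Upsilon(\delta)=\frac{k_0-\exp\delta}{k_0-1}\exp\frac{\delta}{k_0-1}\in[1-3.3\delta^2,1],\tag{10}$$

with $L_0=m\gamma\varepsilon(\gamma_1^{-1}-\gamma_2^{-1})\le0.7125\gamma\varepsilon$. The mean $w_0$ of the two values of $w$ at $x_0$ satisfies

$$\exp w_0=\frac{\bar Y}{\cosh u+\sigma\sinh u}\le\frac{1+0.07x_0}{\sqrt{1-0.15^2}}<1.017.$$

This bounds $L_-$. The bounds on $e,\omega,B$ follow from $e=d+L-\alpha$, (2) and (H).

To estimate $\psi$, join the two points at a given level by a segment in $(y_1,y_2)$. By (1), $\psi$ is the $Y$-weighted mean over this segment of $\sum o_jr_j\exp(y_j-y)$, where $o_j=\vartheta_j\Delta y_j/\Delta y$. By (8),

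$$\textstyle\sum o_jr_j-1=(o_2-\bar p)m\hat x\in[-0.0186,\,0.0251]\,\varepsilon.$$

The midpoint value of $\delta$ vanishes at $x_0$ and has derivative $\sigma(\Delta\delta)'/2$. It therefore lies in $[-0.4,0.15](\delta_0-\Delta\delta/2)$. Consequently the weighted mean of $\delta$ lies in $[-0.4,0.15]\delta_0$, and that of $\delta^2$ is at most $0.35\delta_0^2$.

The odds $o_2r_2/(o_1r_1)$ are between $1$ and $1.9$ times $\vartheta_2/\vartheta_1$. Expand $\psi/\sum o_jr_j$ to second order in $\delta$. The linear term lies in $[-0.0528,0.0198]\varepsilon$ and the remainder in $[0,0.0077]\varepsilon$. This gives the bounds on $\psi$. ∎

In particular $u\le0.307$ and $0.983\le\nu\le1.154$. Also $\mu\ge1$ and $\mu\nu\ge1$.

The next two lemmas use three ranges of $p$. The largest possible $e$ is bounded by $\lambda/(92-\lambda)$ in the first row and by $d+0.725\gamma\varepsilon-\alpha_*$ in the others. At that value of $e$, the entries $C_0,\omega_0^2$ bound $C_-,\omega^2$ from above. Also $\alpha_0\le\alpha_*$.

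| $p$ | $C_0$ | $\omega_0^2$ | $\alpha_0$ | $X_0$ | $A_0$ | $\sigma_0$ | $\mu_0$ | $M_0$ |
|---|---|---|---|---|---|---|---|---|
| $[0.8,1]$ | 1.231 | 3.54 | 0.014 | 0.440 | 0.50 | 0.393 | 1.207 | 0.0840 |
| $[0.6,0.8]$ | 1.157 | 3.34 | 0.005 | 0.404 | 0.45 | 0.376 | 1.201 | 0.0843 |
| $[0,0.6]$ | 1.047 | 3.16 | 0 | 0.347 | 0.34 | 0.334 | 1.162 | 0.0861 |

Since $\Phi\ge\alpha_--C_-x$, integration of (2) gives $F\le1.007$ and

$$F\ge1+\alpha_0x-\tfrac12C_0x^2\ge1-0.59x^2\ \ (x\ge0),\qquad F\ge1-0.07|x|-0.62\xi^2\ \ (x\le0).\tag{11}$$

Thus $\bar Y\ge0.82$.

**Lemma 2.** $-0.141\le\sigma\le\sigma_0$, and hence $\mu\le\mu_0$.

*Proof.* On each arc, $\frac12\,d(V^2)/dx=\Phi V-\omega^{-2}\sum r_j\pi_j\eta_j$. Subtracting the two equations gives

$$\frac d{dx}\big(\sigma(a+b)^2\big)=-2f(a+b),\qquad f=-\tilde\Phi-\omega^{-2}(\eta+\theta n).\tag{12}$$

Here $\tilde\Phi$ lies between the two values of $\Phi$, and $\theta=r_2\Delta\pi_2/(a+b)-\vartheta_2$. The segment estimates put the odds $r_2\Delta\pi_2/(r_1\Delta\pi_1)$ between $1$ and $2$ times $\vartheta_2/\vartheta_1$. So $0\le\theta\le\min(\vartheta_1\vartheta_2,0.172)$.

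*An integral bound.* Put $z=\frac12\omega\sqrt{\psi_+}\,\Delta Y\le0.465$. By (5), $z^2$ decreases at rate at least $0.82$ with respect to $\xi^2$. Integrals from a given level to the turning point on the same side thus satisfy

$$\int z|\xi|\,|d\xi|\le z^3/2.46,\qquad \int z\,|d\xi|\le0.868z^2.$$

Integrating (12), we find that on either side of $\xi=0$,

$$\pm\operatorname{sgn}(\xi)fx'\le A|\xi|+A_1\quad\Longrightarrow\quad\pm\sigma\psi^2/\psi_-^2\le0.382A+1.754A_1.\tag{13}$$

By (2), the hypothesis with the lower sign holds on both sides with $A=0$, $A_1=0.08$. So $\sigma\ge-0.141$. For $x\le0$,

$$-fx'\le0.07x'+|\xi|\big(C_+s+0.18|x|-\omega^{-2}\big)\le A_0|\xi|+0.115.$$

Hence $\sigma\psi^2\le\sigma_0\psi_-^2$ there.

*A maximum principle.* Suppose that $\sigma\psi^2$ attains its maximum at some $x>0$. We may assume $\sigma\ge0.3$ there, so that $\nu\ge1+0.15\mathcal D$. Setting the derivative to zero and using (5) and (12) gives

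$$\frac{\sigma}{1-\sigma^2}=\frac{\omega f\mathcal D}{2\eta\sqrt{\nu\psi_+\bar Y}}.$$

For $x\ge x_0$ we have $f\le C_-x-\alpha_0-\eta/\omega^2$. For $x<x_0$ this holds with $\alpha_0$ replaced by $0$, because $\theta|n|/\omega^2\le0.0094\varepsilon\le\alpha_*$. The resulting bound increases with $e$, and $\mathcal D\le\mathcal D_0:=\sqrt{0.46^2-\xi^2}$. With the same replacement for $x<x_0$,

$$\frac{\sigma}{1-\sigma^2}\le\frac{\omega_0\,(C_0s-\alpha_0/\eta-\omega_0^{-2})\,\mathcal D_0}{2\sqrt{(1+0.15\mathcal D_0)(1+\alpha_0x-C_0x^2/2)}}\le X_0.$$

In each row the maximum is near $x=1/4$. Solving for $\sigma$ and multiplying by $(\psi_+/\psi_-)^2$ gives at most $\sigma_0$. ∎

Now (5) yields

$$R^2-1.3\xi^2\le R^2-1.077\mu_0\xi^2\le\mathcal D^2\le R^2-\xi^2.\tag{14}$$

Write $\langle\cdot\rangle$ for the mean in $\tau$, and $M_j=\langle\xi^j\rangle$. Note that $M_1=0$.

**Lemma 3.** $0.0765\le M_2\le M_0$, $|M_3|\le0.0048$, and $0.153\le R^2\le2.077\mu_0M_2\le0.2106$.

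*Proof.* Put $\Pi=\mathcal D^2/\mu$. Integration by parts and (5) give $\langle\xi\chi\rangle=\langle\Pi\chi'\rangle$ for every smooth $\chi(\xi)$. By (14), $R^2/1.3\le\Pi+\xi^2\le R^2$. Taking $\chi=\xi,\xi^2,\xi^3$ gives

$$2M_2\le R^2\le2.077\mu_0M_2,\qquad |M_3|\le\tfrac1{13}R^2\sqrt{M_2},\qquad M_4\le\tfrac34R^2M_2.\tag{15}$$

Balance and (4) give $\langle\xi\hat x\rangle=q_0\langle\xi/x\rangle$. By (7),

$$-0.091\xi^4\le\xi\hat x-\xi^2+(\beta-\tfrac13)\xi^3\le0.17\xi^4.$$

First use $M_2\le0.106$ to get $M_2\le0.0864$ and $|M_3|\le0.0048$. Then

$$0.0765\le M_2\le\big(q_0+0.0048(\beta-\tfrac13)\big)/0.978\le M_0.\qquad∎$$

It follows that $|\xi|\le R<0.46$, $x\le0.532$, and $\omega\Delta y\le2R\sqrt{1.154}<1$. By (14), the range of $\xi$ contains $[-0.343,0.343]$. Put $\mathcal D_*=\sqrt{0.153-1.3\xi^2}$.

## 4. The mean divergence

**The drift of $w$.** The function $N$ in (4) is positive only inside $[-0.265,0.32]$. There $N\le0.084(1-\xi^2/\xi_1^2)$, where $\xi_1$ is the endpoint on the same side as $\xi$. On this interval, (6), (9) and (11) give $\mathcal T\le2.71/\mathcal D_*$. Integrating, $\oint N_+\,d\tau\le0.255$. By (4) and (10),

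$$\operatorname{osc}w\le\frac{0.0348}{\gamma\omega},\qquad L_+-L_-\le0.725\gamma\varepsilon\big(\exp(\operatorname{osc}w)-1+3.3\delta_0^2\big)\le0.0293\varepsilon.\tag{16}$$

So $\alpha_+-\alpha_-<0.008$. From (2) we also get $B\le2de$ and $\omega C\le2.36$.

**An area mean.** For $0<c\le\omega^2C_+$, put

$$W=\Delta(Y^c)/c,\qquad \bar q=\frac{\int W\xi x\,d\xi}{\int W(x'-\frac2{15}\xi)\,d\xi}.$$

From (1),

$$-W'/W=\mu\,cu(\coth cu+\sigma)\,\xi/\mathcal D^2.$$

Since $cu\le1.18$, the coefficient of $\xi/\mathcal D^2$ lies in $[1,2.3]$. In particular $W\ge W(0)(1-1.3\xi^2/R^2)$, so the denominator of $\bar q$ is at least $0.457W(0)$.

Integrate $W$ by parts against the derivatives of $(\xi+\frac4{15}\xi^2)(R^2-\xi^2)$ and $(\xi+\frac4{15}\xi^2)(R^2-1.3\xi^2)_+$. With (14), this gives

$$4\int W\xi^2(1+\tfrac\xi3)\le R^2\int W(1+\tfrac8{15}\xi)\le\int W\xi^2(6.2+2\xi).$$

Hence, by (7),

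$$R^2/6.28\le\bar q\le0.252R^2.\tag{17}$$

The area mean is thus about $R^2/4$, whereas the time mean is about $R^2/2$.

**The energy identity.** From $\oint d(Y^c\xi^2)=0$ we get

$$\oint Y^c\Big(F+\frac{c\,\xi^2}{2\omega^2}\Big)dy=\oint Y^cZ\,dy.\tag{18}$$

This also holds on the half $\xi>0$ alone, where the bracket is at most $1.04$. So $\int Y^{c+1}dy\le1.04W(0)$ over the range of $y$.

At equal $y$, the values of $\delta$ on the two halves differ by at most $(\gamma_2-\gamma_1)\operatorname{osc}w/\gamma$. The values of $Z/Y$ therefore differ by at most $0.0087\varepsilon$. The right side of (18) consequently has modulus at most $0.0198\varepsilon$ times the denominator of $\bar q$.

Along the cycle $\hat x\,dy\ge0$. Replacing $L$ by $L_+$ thus increases the left side of (18), and replacing it by $L_-$ decreases it. Choose $c=\omega^2(C_\pm-\frac2{15}\alpha_\pm)$ respectively, and integrate by parts. Then (2) and (17) give

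$$\alpha_+\ge\frac{R^2}{6.28}\min B-0.0198\varepsilon,\qquad \alpha_-\le0.252R^2\max B+0.0198\varepsilon.\tag{19}$$

Here $B$ is evaluated at $L_+$ and $L_-$ respectively. Combining this with (16),

$$\alpha_*<0.0243B_*-0.05\varepsilon\le\alpha\le0.0828d+0.05\varepsilon<0.07.$$

All the required inequalities are now strict.

**The time mean.** Let $[\chi]=\langle\chi x'\rangle/\langle x'\rangle$. By (7) and Lemma 3,

$$[\eta]=0,\qquad 0.992M_2-0.0016\le[q]\le0.088,\qquad [\partial_L\Phi]\le1.04.$$

Hence $[q]-0.252R^2$ is at least $0.0259$, and at least $0.0277$ when $p\le0.6$. At $L=L_-$, the oscillation of $B$ is at most $0.17\varepsilon$, and at most $0.12\varepsilon$ when $p\le0.6$. From (2), (16) and (19),

$$[\Phi]\le\begin{cases}0.057\varepsilon-0.0277B_*,&p\le0.6,\\ 0.060\varepsilon-0.0259B_*,&p\ge0.6.\end{cases}$$

Both quadratics in $p$ are less than $-0.003$ on their ranges. Since $\langle x'\rangle\ge1$, the Proposition follows. ∎

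## 5. Floquet multipliers

Fix a positive cycle satisfying (H). The product of its two nontrivial multipliers is $\exp\oint D\,d\tau<1$.

The function $g_2/g_1$ increases on each side of $S=40$. It equals $1.51$ at $S=28.66\ldots$ and $S=51.14\ldots$. Let $I=[x_a,x_b]$ be the corresponding interval, which lies strictly inside the range of $x$. Put $K=1.51$ on $I$ and $K=g_2/g_1$ elsewhere. Then $K$ is nondecreasing, with values in $[1.39,1.68]$. The function $h=K\dot y_1-\dot y_2$ vanishes outside $I$, and on $I$

$$h=h_1\Psi x',\qquad \Psi=\frac{(x_b-x)(x-x_a)}{s(1+\beta x)},\qquad h_1=\frac{0.198\phi_1\phi_2}{\gamma\omega}\le0.268.$$

For a solution $(\tilde\xi,\tilde y_1,\tilde y_2)$ of the variational equation, put

$$A_j=\dot y_j\tilde\xi-v\tilde y_j,\qquad U=(A_2-KA_1)/v=K\tilde y_1-\tilde y_2-h\tilde\xi/v.$$

The last expression is regular, because $h=0$ near the turning points.

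Choose positive periodic weights $\theta_1+\theta_2=1$ and put $A=\theta_1A_1+\theta_2A_2$. Then $(A,U)$ are coordinates modulo the flow direction. Set

$$P_j=\omega r_j\pi_j,\quad \bar K=\theta_1+K\theta_2,\quad \rho=K\theta_2/\bar K,\quad \ell=\ln(\theta_2/\theta_1),\quad M=P_2/\theta_2-P_1/\theta_1,$$

$$\mathcal G=\frac{K'+h(P_1+KP_2)/v^2}{K}\ge0,\quad \mathcal F=M(\theta_1\dot y_1+\theta_2\dot y_2)+v\dot\ell,\quad \Lambda=\rho\frac{\dot K}K-\frac{\theta_1\theta_2hM}{\bar Kv}.$$

Differentiation gives

$$\dot A=\Big(D+\frac{d}{d\tau}\ln\bar K-\Lambda\Big)A+\frac{\theta_1\theta_2}{\bar K}\mathcal FU,\qquad \dot U=\Lambda U-\frac K{\bar K}\mathcal GA.\tag{20}$$

**Lemma 4.** If a real Floquet solution has $U\ne0$ everywhere, its multiplier lies in $(0,1)$.

*Proof.* The periodic function $z=\bar KA/(\theta_1\theta_2U)$ satisfies

$$\dot z=\mathcal F+\hat Dz+\rho(1-\rho)\mathcal Gz^2,\qquad \dot U/U=\Lambda-\rho(1-\rho)\mathcal Gz,$$

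where

$$\hat D=D-(1-2\rho)\dot\ell+\frac{2\theta_1\theta_2hM}{\bar Kv},\qquad \oint\hat D=\oint(D-2\Lambda).$$

We shall choose the weights and a periodic $z_0$ such that

$$\text{(a) }\ \mathcal F+\hat Dz_0-\dot z_0\ge0,\qquad \text{(b) }\ \oint\big(\Lambda-\rho(1-\rho)\mathcal Gz_0\big)<0,\qquad \text{(c) }\ \oint\hat D<0.$$

By (a), $\frac d{d\tau}(z-z_0)\ge\hat D(z-z_0)$. Periodicity and (c) then give $z\ge z_0$, and (b) gives $\oint\dot U/U<0$, as required.

Let $x_1=0.015$, and take $\theta_j$ proportional to $r_j(\min(x,x_1))\pi_j$. Then

$$M=\omega(Z-L\hat x_1)\zeta_*,\qquad \zeta_*=\frac{m(\hat x-\hat x_1)_+}{r_1(x_1)r_2(x_1)}.$$

For $x\ge x_1$ we have $|\theta_2-\vartheta_2|\le0.047$, so $\sum\theta_j\eta_j\ge\eta_*:=\eta-0.047|n|$. Take

$$z_0=\Gamma/\omega,\qquad \Gamma=\int_{x_1}^x(n-\zeta_*\eta_*)\,dx.$$

*Proof of (a) for $x\le x_1$.* Here $0\le\Gamma\le0.335(0.069-x)^2$. After division by $x'$, the left side of (a) is at least

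$$\zeta_x\big(v^2-\Gamma|v|/\omega\big)+\Gamma\big(\Phi-|n|/\omega^2\big),\qquad 0.29\le\zeta_x\le0.56.$$

For $x\le-0.13$, the two terms are at least $-0.004\Gamma$ and $0.005\Gamma$. On $-0.13\le x\le0.28$, (6) gives $|v|\ge0.535\mathcal D_*$. So for $-0.13\le x\le x_1$ the two terms are at least $0.01$ and $-0.001$.

*Proof of (a) for $x\ge x_1$.* The choice of $\Gamma$ removes the dependence on $V$, because $Z+V=F$. After division by $x'$, the left side is at least

$$\zeta_*\eta_*(F-0.001)+\Gamma\,\hat D/(\omega x').$$

The quantity $\hat D/(\omega x')$ differs from $\Phi$ by at most $|n|/\omega^2+0.002\cdot\mathbf 1_I$.

Where $\Gamma<0$, (3) gives $x<0.13$ and $|\Gamma|\le\min(0.0011,\,0.037(x-x_1))$. The two terms are then at least $0.0036(x-x_1)$ and $-0.086|\Gamma|$, so their sum is nonnegative.

Where $\Gamma>0$, we have $x>x_0$ and

$$-\hat D/(\omega x')\le1.338x,\qquad (1+\beta x)\zeta_*\eta_*\ge0.29(x-x_1)\eta.$$

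Integration of (3) gives

$$(1+\beta x)\int_{x_0}^xn\,dx\le c_1(x-x_0)^2,\qquad 2c_1=0.741(1-0.32\bar p)(0.88+0.045\bar p).$$

By (11), it suffices to show that

$$c_1(x-x_0)^2-0.29\int_{x_0}^x(x-x_1)\eta\,dx\le\frac{0.29(x-x_1)(0.999-0.59x^2)}{1.338\,s}.$$

The left side is convex and vanishes at $x_0$. The right side is concave and positive. So we need only check $x=0.532$. Since $x_0\ge0.0685-0.027\bar p$, the left side there is at most $0.0602$, while the right side exceeds $0.0608$.

*Proof of (b).* Let $\rho_*$ be the maximum of $\rho(1-\rho)$ over the points with $x_1\le x\le x_b$. We measure integrals in units of $\rho_*h_1/1.51$. Two explicit integrals are needed:

$$\int_I\Psi\,dx\ge0.0295,\qquad \int_{x_1}^{x_b}\Psi\,(\hat x-\hat x_1)\,\mathcal D_*^{-2}dx\le0.0083.$$

The second term of $\Lambda$ is positive only on the falling arc. On $[x_1,x_b]$ we have $\omega\bar K\le2.55$ and $Z/v^2\le3.97/\mathcal D_*^2$. On either arc this term therefore contributes at most $2.55\cdot0.308\cdot3.97\cdot0.0083<0.026$ in modulus.

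The negative part of $\Gamma$ contributes at most $0.0028$. Indeed, $\int_{x_1}^{0.13}\Psi\,dx\le0.0076$, and the falling and rising speeds there exceed $0.19$ and $0.26$.

The first term of $\Lambda$ contributes $-\int\Delta\rho\,d\ln K$. On a segment joining the two arcs at a level outside $I$, the mean of $|\delta|$ is at most $\delta_0/2$. So the log-odds of $\rho$ differ on average by at most $0.25+1.5\delta_0\le0.525$ from their value where $\rho_*$ is attained. Jensen's inequality gives $\Delta\rho\ge\rho_*\Delta\delta/1.7$.

By (8) and the monotonicity of $g_2/g_1$, we have $\Delta\delta/K\ge0.39\Delta y_1/1.51$. Balance gives $\int\Delta y_1\,dK=\oint h\,d\tau$, and (6) gives $\mathcal T\ge4.3$. The first term thus contributes less than

$$-0.39\cdot4.3\cdot0.0295/1.7<-0.029.$$

The three contributions have a negative sum.

*Proof of (c).* Since $T\langle|\xi|\rangle=2\omega\Delta y(0)$, we have $\omega T\ge2\omega^2\Delta y(0)/\sqrt{M_2}\ge9$. By (8) and the estimate on the rising arc,

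$$-2\oint\Lambda\le\tfrac12\max\Delta\delta\cdot\ln\frac{1.68}{1.39}+0.0024\le0.003\,\omega T.$$

The Proposition now gives (c). ∎

**Lemma 5.** If a nonzero real Floquet solution of (20) has a multiplier of modulus in $[1,1.01]$, then $U$ has no zero.

*Proof.* We use an inequality of Lyapunov type. Take $\theta_j$ proportional to $P_j$, so that $M=0$ and $\dot\ell=\dot\delta+\zeta'v$. Let $c=\omega^2C_+\le4.5$, $\hat A=Y^cK^{\bar p}A/\bar K$ and $\hat U=K^{-\bar p}U$. Then (20) becomes

$$\frac{d\hat A}{d\tau}=(E-\Lambda_1)\hat A+K^{2\bar p-1}\rho(1-\rho)Y^cv\dot\ell\,\hat U,\qquad \frac{d\hat U}{d\tau}=\Lambda_1\hat U-K^{1-2\bar p}Y^{-c}\mathcal G\hat A,$$

where $E=D+c\dot y$ and $\Lambda_1=(\rho-\bar p)\dot K/K$. The log-odds of $\rho$ and $\bar p$ differ by at most $0.48$. Hence $\oint|\Lambda_1|\le0.046$ and $(1.68/1.39)^{|2\bar p-1|}\rho(1-\rho)\le0.265$. We need three further bounds.

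*The diagonal.* By (19), $\alpha_+\le0.077B$, so $E\le0.07\,\omega x'(1-q/0.077)_+$. With $\mathcal T\le2.71/\mathcal D_*$, this gives $\exp\oint E_+\le1.47$. By (5) and (6),

$$\mathcal T\,|d\xi|\le\frac{2\,|d\mathcal D|}{|\xi|\sqrt{\bar F}},\qquad \xi^2\ge\frac{R^2-\mathcal D^2}{1.3}.\tag{21}$$

Thus $T\le7.9$, and $\oint E_-\le\omega T(0.088C_++0.008)<\ln6$.

*The coupling into $\hat A$.* Put $\mathsf s=\mathcal D_0/0.46$. The two values of $Y$ are $\bar Y\exp(\pm u)/(\cosh u+\sigma\sinh u)$, and $cu\le1.17\min(1,\mathsf s/\sqrt{\bar Y})$. Hence

$$\tfrac12(Y_\downarrow^c+Y_\uparrow^c)\le1.07\cosh1.17\mathsf s,\qquad \frac{aY_\downarrow^c+bY_\uparrow^c}{a+b}\le1.07(\cosh1.17\mathsf s+0.15\sinh1.17\mathsf s).$$

Also $\omega(a+b)\le2.04\mathcal D_0$. Integrating the two terms of $\dot\ell$ separately gives

$$\oint Y^c|v\dot\ell|\,d\tau\le0.19+0.39=0.58.$$

*The coupling into $\hat U$.* At each level, $y$ takes two values at distance $2u$. Its cumulant generating function therefore has second derivative at most $u^2$. The time mean of $Y^{-c}$ at that level is thus at most $\bar Y^{-c}\exp(c(c+1)u^2/2)$, which is at most $2.5$ by (11). Outside $I$,

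$$K'/K=\lambda x'\Big(\frac1{(S-40)(S-41)}+\frac{31}{(S+10)(S+41)}\Big),$$

and (21) gives $\oint(K'/K)\,d\tau\le2.3$.

On $I$ we have $\bar Y\ge0.9$ and $P_1+KP_2\le1.04\,\omega Y\gamma/\gamma_1$. By (6), the sum of $Y^{1-c}|v|^{-3}$ over the two arcs is at most $10.8\,\mathcal D_*^{-3}$. Since $\int_I\Psi\mathcal D_*^{-3}dx\le0.9$,

$$\oint Y^{-c}\mathcal G\,d\tau\le2.5\cdot2.3+0.35\cdot10.8\cdot0.9<9.2.$$

Suppose now that $U$ has a zero. It has another one period later, so $A$ also vanishes in each period. Integrate each equation forwards from one zero and backwards from its translate. Taking maxima over a period, and allowing a factor $1.01$ for the multiplier, we get

$$\big(\tfrac1{1.47}+\tfrac16\big)\max|\hat A|\le1.01\exp(0.046)\,I_1\max|\hat U|,\qquad 2\max|\hat U|\le1.01\exp(0.046)\,I_2\max|\hat A|.$$

Here $I_1,I_2$ are the integrals of the moduli of the two couplings. These inequalities force $I_1I_2>1.5$. But $I_1I_2\le0.265\cdot0.58\cdot9.2<1.42$. ∎

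**Corollary.** A positive cycle satisfying (H) has no nontrivial multiplier on the unit circle or in $[1,1.01]$.

*Proof.* Lemmas 4 and 5 exclude the real cases. A nonreal pair on the unit circle would have product $1$. ∎

## 6. Proof of the theorem

The balanced cycles satisfying (H) form a compact set. Indeed, $e\ge0.429$ bounds $\kappa$, and the estimates above bound the orbit and its period. By (5) and (6), the speed stays positive between the turning points, so a limit is again a cycle. By the Proposition, (H) is also an open condition among balanced cycles with $\kappa>92$.

**Step 1: a starting point.** On $Q_1$ we have $\alpha/B=(\kappa-90)/80$. For these cycles, Lemma 2 and (14), (15), (17), (19) do not use balance. In Lemma 3, the upper bounds need only $\oint g_2\,dt\le0$, and the lower bounds need only $\oint g_2\,dt\ge0$.

For $90<\kappa\le92$, repeat those estimates with $0.4$ in place of $0.46$, and with $C_0=1.28$, $\omega_0^2=3.48$, $\alpha_0=0$. The maximum in Lemma 2 is then below $0.41$, so the first-row bounds on $\sigma$ and $\mu$ remain valid. By (19), $R^2\le6.28\cdot0.025=0.157<0.4^2$. The assumed bounds hold near the Hopf point, and so by continuity they hold up to $\kappa=92$.

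When $p=1$, the term $0.17\xi^4$ in Lemma 3 can be dropped. So $\oint g_2\,dt\ge0$ would imply $R^2\ge2M_2>0.159$. Hence $\mathcal C_1(92)$ satisfies (H) and has $\oint g_2\,dt<0$.

Let $\kappa_0$ be the supremum of those $\kappa$ for which $\mathcal C_1(\kappa)$ satisfies (H) and has $\oint g_2\,dt<0$. It is finite and exceeds $92$. At $\kappa_0$ the inequalities in (H) are strict, so $\mathcal C_1(\kappa_0)$ is balanced.

**Step 2: leaving the boundary.** Consider any balanced $\mathcal C_1(\kappa)$ satisfying (H). Near its point of maximal $S$, use coordinates $(S,\theta)$ on the section $dS/dt=0$, where $\theta=X_2/(X_1+X_2)$.

The cycle is hyperbolic and attracting in $Q_1$ by the Proposition. The condition that $S$ returns to its initial value therefore determines $S$ analytically in $(\theta,\kappa)$. Let $\mathcal N(\theta,\kappa)$ be the integral of $g_2-g_1$ over this return. Its zeros with $\theta\ge0$ are the nearby balanced cycles.

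The zeros of $\mathcal N(0,\cdot)$ are isolated. Otherwise analyticity, openness and compactness would give balanced cycles satisfying (H) for all larger $\kappa$. In particular, only finitely many $\mathcal C_1(\kappa)$ are balanced and satisfy (H).

At a zero with small $\theta>0$, one multiplier is near the planar multiplier and the other is near $1$. By the Corollary, both lie in $(0,1)$. If $\mathcal M$ is the derivative of the return map, then

$$\det(I-\mathcal M)=-\theta(1-\theta)\,(1-\partial_SS_{\rm return})\,\mathcal N_\theta.$$

So $\mathcal N_\theta<0$ at every such zero.

There are $\kappa$ arbitrarily near $\kappa_0$ with $\mathcal N(0,\kappa)<0$. For these, $\mathcal N(\theta,\kappa)<0$ on a fixed interval of small $\theta$, since it cannot cross zero upwards. Zeros are simple, so $\mathcal N(\theta,\kappa_0)<0$ for small $\theta>0$. By the definition of $\kappa_0$, we have $\mathcal N(0,\kappa)>0$ just to its right. Therefore a branch of stable positive cycles leaves $\mathcal C_1(\kappa_0)$ as $\kappa$ increases.

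**Step 3: reaching the other boundary.** Condition (H) persists along this branch. By the Corollary and the implicit function theorem, the branch continues analytically in $\kappa$ and remains stable.

At the right end of its maximal interval, its limit set is compact and connected. This set contains no positive cycle, since such a cycle could be continued. It is therefore a single boundary cycle.

Suppose this cycle is $\mathcal C_1(\kappa_1)$. Passing to the limit along the branch gives $\mathcal N(\theta,\kappa_1)<0$ for small $\theta>0$. Since $\kappa_1>\kappa_0$, we again have $\mathcal N(0,\kappa)>0$ just to the right of $\kappa_1$. So a new stable branch starts there. This can happen only finitely often, and the last branch joins some $\mathcal C_1(\hat\kappa_1)$ to some $\mathcal C_2(\hat\kappa_2)$.

Finally, (19) and Lemma 3 give $0.0243\le\alpha/B\le0.0531$ at both ends. This ratio equals $(\hat\kappa_1-90)/80$ on $Q_1$ and $(\hat\kappa_2-123)/82$ on $Q_2$. Together with $\hat\kappa_1\ge\kappa_0>92$, this gives the stated intervals. ∎
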